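\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{threeremarks}{Three remarks}

\newcommand{\PL}{\mathrm{PL}}
\newcommand{\He}{\mathrm{He}}

\title[Tur\'an inequalities for plane partitions]{A short proof of the Tur\'an inequalities for the plane partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ono, Pujahari and Rolen proved that the plane partition function $\PL(n)$ is log-concave for $n\geq 12$, and that it satisfies the Tur\'an inequalities of any fixed degree for large $n$. Their proofs depend on an effective version of Wright's asymptotic expansion. We give short proofs of both theorems that use no asymptotic formula for $\PL(n)$. The estimates we need all come from MacMahon's product and the trivial bounds $k^2\leq\sigma_2(k)\leq\zeta(2)k^2$. The range left to direct computation shrinks from $n<8820$ to $n<1000$.
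\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $p(n)$ count the \emph{partitions} of $n$, the ways to write $n$ as an unordered sum of positive integers. A real sequence $\alpha$ is \emph{log-concave at $n$} when $\alpha(n)^2\geq\alpha(n-1)\alpha(n+1)$. By a theorem of Nicolas \cite{Nicolas} (see also DeSalvo and Pak \cite{DP}), $p$ has this property at every $n\geq 26$.

For a positive sequence, log-concavity at $n$ says that the quadratic $J^{2,n-1}_\alpha(X)$ is \emph{hyperbolic}, that is, has only real roots. Here
\[
J_\alpha^{d,n}(X):=\sum_{j=0}^d\binom dj\alpha(n+j)X^j
\]
are the \emph{Jensen polynomials}. The same condition on $J_\alpha^{d,n-1}(X)$ defines the \emph{degree $d$ Tur\'an inequalities at $n$}. For $p(n)$, Chen, Jia and Wang \cite{CJW} settled the case $d=3$. Griffin, Ono, Rolen and Zagier \cite{GORZ} then treated every $d$ for large $n$, by showing that rescaled Jensen polynomials tend to Hermite polynomials.

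This note concerns \emph{plane partitions}, which are arrays of non-negative integers with finite sum that weakly decrease along rows and columns. Write $\PL(n)$ for the number of those with sum $n$, and put $\sigma_2(k):=\sum_{m\mid k}m^2$. MacMahon's formula \cite{MacMahon} reads
\begin{equation}\label{GenFcn}
f(z):=\sum_{n=0}^\infty\PL(n)z^n=\prod_{m=1}^\infty\frac1{(1-z^m)^m}
=\exp\Bigl(\sum_{k=1}^\infty\frac{\sigma_2(k)}{k}z^k\Bigr)\qquad(|z|<1).
\end{equation}
The following statement was conjectured by Heim, Neuhauser and Tr\"oger \cite{HNT}, and was proved by Ono, Pujahari and Rolen \cite{OPR}.

\begin{theorem}\label{Thm1}
For every $n\geq12$, we have $\PL(n)^2>\PL(n-1)\PL(n+1)$.
\end{theorem}

The same paper answers a question of \cite{HNT} about higher degrees.

\begin{theorem}\label{Thm2}
Fix $d\geq1$. Once $n$ is large enough, $J_{\PL}^{d,n}(X)$ has $d$ distinct real roots.
\end{theorem}

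The two sides in Theorem~\ref{Thm1} have ratio $1+O(n^{-4/3})$. A proof that approximates the three values of $\PL$ separately must therefore be very precise, and most of \cite{OPR} is spent making Wright's expansion \cite{Wright} effective to all orders. We instead take differences inside Cauchy's integral. The cancellation is then exact, and rough bounds for the integrand are enough for both theorems.

To state these bounds, fix $n\geq1$. The series $\sum_k\sigma_2(k)q^k$ increases from $0$ to $\infty$ on $0<q<1$, so we may define $q=q(n)$, and with it $N$ and $c_k$, by
\begin{equation}\label{saddle}
\sum_{k=1}^\infty\sigma_2(k)q^k=n,\qquad N:=\frac{\sqrt q}{1-q},\qquad c_k:=\frac{\sigma_2(k)}{k}q^k.
\end{equation}
Since $\sum_k kc_k=n$, formula \eqref{GenFcn} gives
\begin{equation}\label{phi}
\varphi(\theta):=\frac{f(qe^{i\theta})}{f(q)}e^{-in\theta}
=\exp\Bigl(\sum_{k=1}^\infty c_k\bigl(e^{ik\theta}-1-ik\theta\bigr)\Bigr)=e^{-U(\theta)-iV(\theta)},
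\end{equation}
where
\[
U(\theta):=\sum_{k=1}^\infty c_k(1-\cos k\theta)\qquad\text{and}\qquad
V(\theta):=\sum_{k=1}^\infty c_k(k\theta-\sin k\theta).
\]

\begin{theorem}\label{Bounds}
If $n\geq1000$, $|\theta|\leq\pi$ and $x:=N^2\theta$, then
\[
\min\bigl(2x^2,\tfrac12N^2\bigr)\leq U(\theta)\leq5x^2
\qquad\text{and}\qquad |V(\theta)|\leq|x|^3.
\]
\end{theorem}

\begin{threeremarks}\ \newline
\noindent
(1) The idea of proving log-concavity by showing that $\alpha(m)q^m$ is concave near $m=n$, with $q$ the saddle point, comes from the work of Odlyzko and Richmond \cite{OR} on high powers of polynomials. Zhang \cite{Zhang} adapted it to high powers of infinite series whose coefficients are only known through inequalities. Obtaining decay from the single term $z/(1-z)^2$ of $\log f(z)$ is Wright's device for the minor arc \cite{Wright}, and it is also used in \cite{OPR}. The Gaussian limit of $\varphi$ is of the kind studied by Hayman \cite{Hayman} and B\'aez-Duarte \cite{BD}, and the Hermite limit is the one discovered in \cite{GORZ}. What we add is the observation that Wright's single term controls the whole circle, major arc included, well enough to give both theorems directly.

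\smallskip
\noindent
(2) The only property of $\sigma_2$ that enters our estimates is
\begin{equation}\label{sigma}
k^2\leq\sigma_2(k)\leq1.65\,k^2,
\end{equation}
which holds because $\sigma_2(k)/k^2=\sum_{m\mid k}m^{-2}<\pi^2/6$. Thus Theorem~\ref{Thm2}, and Theorem~\ref{Thm1} for $n\geq1000$, hold for the coefficients of any series $\exp(\sum_k b_kz^k/k)$ with $k^2\leq b_k\leq1.65\,k^2$. We neither use nor recover the effective expansion of \cite{OPR}, from which Pandey \cite{Pandey} derived explicit thresholds in Theorem~\ref{Thm2}.

\smallskip
\noindent
(3) As in \cite{OPR}, the small cases of Theorem~\ref{Thm1} are taken from the computation in \cite[Theorem~1.2]{HNT}, which verifies the inequality for $12\leq n\leq10^5$. The proof in \cite{OPR} needs it for $n<8820$, and ours needs it for $n<1000$. This check can be repeated in exact arithmetic with the recurrence $n\PL(n)=\sum_{k=1}^n\sigma_2(k)\PL(n-k)$. It and \eqref{GenFcn} are the only facts about plane partitions that we quote in the proofs.
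\end{threeremarks}

\begin{example}
The bound $12$ is sharp, since $\PL(11)^2=859^2=737881$ is less than $\PL(10)\PL(12)=500\cdot1479=739500$.
\end{example}

Section~\ref{SecBounds} contains the proof of Theorem~\ref{Bounds}. In Section~\ref{SecProofs} we insert it into Cauchy's formula to obtain Theorems~\ref{Thm1} and \ref{Thm2}.

\section{Effective bounds on the saddle point circle}\label{SecBounds}

The upper bounds in Theorem~\ref{Bounds} come from the moments $\kappa_j:=\sum_k k^jc_k$. The lower bound comes from the inequality $c_k\geq kq^k$. Throughout we write $s(\theta):=2-2\cos\theta$. This function is even, increases on $[0,\pi]$, and satisfies $\theta^2-\theta^4/12\leq s(\theta)\leq\theta^2$. In particular,
\begin{equation}\label{s}
s(\theta)\geq0.99\,\theta^2\qquad\text{for }|\theta|\leq\tfrac13.
\end{equation}

\subsection{Lemmata for Theorem~\ref{Bounds}}

\begin{lemma}\label{Moments}
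If $n\geq1000$, then
\[
N>\tfrac{20}3,\qquad 6N^4\leq\kappa_2\leq10N^4,\qquad\kappa_3\leq40N^5.
\]
Moreover, $N\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $S_r:=\sum_k k^rq^k$. By \eqref{sigma}, we have $S_{j+1}\leq\kappa_j\leq1.65\,S_{j+1}$. Applying $q\frac{d}{dq}$ repeatedly to $S_1=q/(1-q)^2=N^2$ gives
\begin{align*}
S_2&=\frac{q(1+q)}{(1-q)^3}=N^2\sqrt{4N^2+1},\\
S_3&=\frac{q(1+4q+q^2)}{(1-q)^4}=N^2(6N^2+1),\\
S_4&=\frac{q(1+q)(1+10q+q^2)}{(1-q)^5}=N^2(12N^2+1)\sqrt{4N^2+1}.
\end{align*}
Since $n=\kappa_1\leq1.65\,S_2$, we see that $N\to\infty$ with $n$, and that $N\leq\frac{20}3$ would force $n\leq1.65\cdot\frac{400}9\cdot13.4<1000$. So for $n\geq 1000$ we have $N>\frac{20}{3}$, and hence $1<0.03N^2$. It follows that
\[
6N^4\leq\kappa_2\leq1.65\cdot6.03\,N^4<10N^4,\qquad
\kappa_3\leq1.65\cdot12.03\cdot2.01\,N^5<40N^5.\qedhere
\]
\end{proof}

\begin{lemma}\label{Decay}
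If $\theta$ is real and $w:=N^2s(\theta)$, then $U(\theta)\geq2.08\,N^2\min\bigl(w,\frac14\bigr)$.
\end{lemma}

\begin{proof}
Put $z=qe^{i\theta}$, so that $|1-z|^2=(1-q)^2+qs(\theta)=(1-q)^2(1+w)$. As $1+q^2\geq2q$, we also have
\[
\operatorname{Re}\bigl(z(1-\bar z)^2\bigr)=q\Bigl((1-q)^2-\frac{1+q^2}2s(\theta)\Bigr)\leq q(1-q)^2(1-w).
\]
Dividing by $|1-z|^4$ and using $c_k\geq kq^k$, we find that
\[
U(\theta)\geq\sum_{k=1}^\infty kq^k(1-\cos k\theta)=N^2-\operatorname{Re}\frac z{(1-z)^2}
\geq N^2\Bigl(1-\frac{1-w}{(1+w)^2}\Bigr).
\]
For $w\leq\frac14$, the last factor is $w\bigl(\frac1{1+w}+\frac2{(1+w)^2}\bigr)\geq2.08\,w$. For $w\geq\frac14$, it is at least $1-\frac34\cdot\frac{16}{25}=2.08\cdot\frac14$.
\end{proof}

\subsection{Proof of Theorem~\ref{Bounds}}

For real $u$, we have $1-\cos u\leq u^2/2$ and $|u-\sin u|\leq|u|^3/6$. Lemma~\ref{Moments} therefore gives
\[
U(\theta)\leq\frac{\kappa_2\theta^2}2\leq5x^2\qquad\text{and}\qquad
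|V(\theta)|\leq\frac{\kappa_3|\theta|^3}6\leq\frac{20}{3N}|x|^3\leq|x|^3.
\]
For the lower bound, let $t:=\min\bigl(|\theta|,\frac1{2N}\bigr)<\frac13$. By \eqref{s} and the monotonicity of $s$, both $N^2s(\theta)$ and $\frac14$ are at least $0.99N^2t^2$. Since $2.08\cdot0.99>2$, Lemma~\ref{Decay} yields $U(\theta)\geq2N^4t^2=\min\bigl(2x^2,\frac12N^2\bigr)$. \qed

\section{Proof of Theorems~\ref{Thm1} and \ref{Thm2}}\label{SecProofs}

Let $n\geq1000$. We apply Cauchy's formula to $\PL(n+j)$ on the same circle $|z|=q(n)$ for every $j\geq-1$. This gives
\begin{equation}\label{Cauchy}
a_j:=\frac{\PL(n+j)\,q^{n+j}}{f(q)}=\frac1{2\pi}\int_{-\pi}^\pi\varphi(\theta)e^{-ij\theta}\,d\theta.
\end{equation}

\subsection{Proof of Theorem~\ref{Thm1}}

The cases $12\leq n<1000$ are covered by the computation in Remark~(3). For $n\geq1000$, it suffices to show that $2a_0>a_{-1}+a_1$. Indeed, the inequality of arithmetic and geometric means then gives $a_0^2>a_{-1}a_1$, and the factors $q^{2n}/f(q)^2$ cancel.

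Because $U$ is even and $V$ is odd, \eqref{Cauchy} and the substitution $\theta=x/N^2$ give
\[
\pi N^6(2a_0-a_{-1}-a_1)=\int_0^{\pi N^2}N^4s(\theta)\,e^{-U(\theta)}\cos V(\theta)\,dx.
\]
We split this integral as $I_1+I_2$ at the point $x=b:=1.15$, which satisfies $\sqrt2<b^3<\pi/2$. Recall from Lemma~\ref{Moments} that $N^2>44$.

For $0\leq x\leq b$, Theorem~\ref{Bounds} gives $e^{-U}\geq e^{-5x^2}$ and $|V|\leq x^3<\pi/2$, so that $\cos V\geq\max(0,1-x^6/2)$. Also, $N^4s(\theta)\geq0.99x^2$ by \eqref{s}. Since $1-x^6/2$ is negative for $x>b$, we obtain
\[
I_1\geq0.99\int_0^\infty x^2\Bigl(1-\frac{x^6}2\Bigr)e^{-5x^2}dx
=0.99\cdot\frac{\sqrt\pi}{20\sqrt5}\Bigl(1-\frac{105}{2000}\Bigr)>0.037.
\]

For $b\leq x\leq \pi N^2$, Theorem~\ref{Bounds} gives $e^{-U}\leq e^{-2x^2}+e^{-N^2/2}$. For the first term we use $N^4s(\theta)\leq x^2\leq x^3/b$, and for the second we use $\int_0^\pi s(\theta)\,d\theta=2\pi$. Thus
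\[
|I_2|\leq\frac1b\int_b^\infty x^3e^{-2x^2}dx+2\pi N^6e^{-N^2/2}
=\frac{2b^2+1}{8b}e^{-2b^2}+2\pi N^6e^{-N^2/2}.
\]
The first summand is $\frac{3.645}{9.2}e^{-2.645}<0.029$. As $u^3e^{-u/2}$ decreases for $u\geq6$, the second is less than $2\pi\cdot44^3e^{-22}<0.001$. Hence $I_1+I_2>0.037-0.030>0$. \qed

\subsection{Proof of Theorem~\ref{Thm2}}

We use the Hermite polynomials in the normalization
\[
\He_d(X):=(-1)^de^{X^2/2}\frac{d^d}{dX^d}e^{-X^2/2}
=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty(X+iy)^de^{-y^2/2}\,dy.
\]
The two expressions agree because each has exponential generating function $e^{Xt-t^2/2}$. By the first expression and Rolle's theorem, $\He_d$ has $d$ distinct real roots.

Put $\tau:=\sqrt{\kappa_2}$, so that $\sqrt6\,N^2\leq\tau\leq\sqrt{10}\,N^2$, and consider the real polynomial of degree $d$
\[
P_n(X):=\frac{\sqrt{2\pi}\,\tau^{d+1}q^n}{f(q)}\,J_{\PL}^{d,n}\Bigl(q\Bigl(\frac X\tau-1\Bigr)\Bigr)
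=\sqrt{2\pi}\,\tau^{d+1}\sum_{j=0}^d\binom dja_j\Bigl(\frac X\tau-1\Bigr)^j.
\]
By \eqref{Cauchy}, the binomial theorem and the substitution $\theta=y/\tau$, we have
\begin{equation}\label{JensenIntegral}
P_n(X)=\frac1{\sqrt{2\pi}}\int_{-\pi\tau}^{\pi\tau}
\Bigl(Xe^{-iy/\tau}+\tau\bigl(1-e^{-iy/\tau}\bigr)\Bigr)^d\varphi(y/\tau)\,dy.
\end{equation}

Fix real $X$ and $y$, and let $n\to\infty$, so that $N$ and $\tau$ tend to infinity. The first factor of the integrand tends to $(X+iy)^d$, and its modulus is at most $(|X|+|y|)^d$. For the second factor, the inequality $|e^{iu}-1-iu+u^2/2|\leq|u|^3/6$ and Lemma~\ref{Moments} give
\[
\Bigl|U(y/\tau)+iV(y/\tau)-\frac{y^2}2\Bigr|\leq\frac{\kappa_3|y|^3}{6\tau^3}\leq\frac{|y|^3}N,
\]
and so $\varphi(y/\tau)\to e^{-y^2/2}$. On the range of integration, $x=N^2y/\tau$ satisfies $2x^2\geq y^2/5$, and $|y|\leq\pi\sqrt{10}\,N^2<10N^2$. Theorem~\ref{Bounds} therefore gives the bound
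\[
|\varphi(y/\tau)|\leq e^{-y^2/5}+e^{-|y|/20},
\]
which does not depend on $n$. By dominated convergence in \eqref{JensenIntegral}, we conclude that $P_n(X)\to\He_d(X)$ for every real $X$.

Finally, choose points $X_0<X_1<\dots<X_d$ at which $\He_d$ takes nonzero values of alternating sign. For large $n$, the values of $P_n$ at these points alternate as well, so $P_n$ has $d$ distinct real roots. The same is then true of $J_{\PL}^{d,n}$, which differs from $P_n$ by a positive factor and a real affine change of variable. \qed

\begin{thebibliography}{99}

\bibitem{BD} L. B\'aez-Duarte, \emph{Hardy--Ramanujan's asymptotic formula for partitions and the central limit theorem}, Adv. Math. \textbf{125} (1997), 114--120.

\bibitem{CJW} W. Y. C. Chen, D. X. Q. Jia, and L. X. W. Wang, \emph{Higher order Tur\'an inequalities for the partition function}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2143--2165.

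\bibitem{DP} S. DeSalvo and I. Pak, \emph{Log-concavity of the partition function}, Ramanujan J. \textbf{38} (2015), 61--73.

\bibitem{GORZ} M. Griffin, K. Ono, L. Rolen, and D. Zagier, \emph{Jensen polynomials for the Riemann zeta function and other sequences}, Proc. Natl. Acad. Sci. USA \textbf{116} (2019), 11103--11110.

\bibitem{Hayman} W. K. Hayman, \emph{A generalisation of Stirling's formula}, J. Reine Angew. Math. \textbf{196} (1956), 67--95.

\bibitem{HNT} B. Heim, M. Neuhauser, and R. Tr\"oger, \emph{Inequalities for plane partitions}, Ann. Comb. \textbf{27} (2023); arXiv:2109.15145.

\bibitem{MacMahon} P. A. MacMahon, \emph{Combinatory analysis, Vol. I, II}, Dover Publ., Mineola, New York, 2004.

\bibitem{Nicolas} J.-L. Nicolas, \emph{Sur les entiers $N$ pour lesquels il y a beaucoup de groupes ab\'eliens d'ordre $N$}, Ann. Inst. Fourier \textbf{28} (1978), 1--16.

\bibitem{OR} A. M. Odlyzko and L. B. Richmond, \emph{On the unimodality of high convolutions of discrete distributions}, Ann. Probab. \textbf{13} (1985), 299--306.

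\bibitem{OPR} K. Ono, S. Pujahari, and L. Rolen, \emph{Tur\'an inequalities for the plane partition function}, Adv. Math. \textbf{409} (2022); arXiv:2201.01352.

\bibitem{Pandey} B. V. Pandey, \emph{Higher Tur\'an inequalities for the plane partition function}, arXiv:2210.08617.

\bibitem{Wright} E. M. Wright, \emph{Asymptotic partition formulae, I: Plane partitions}, Quart. J. Math. Oxford \textbf{2} (1931), 177--189.

\bibitem{Zhang} S. Zhang, \emph{Log-concavity in powers of infinite series close to $(1-z)^{-1}$}, arXiv:2203.12008.

\end{thebibliography}
\end{document}
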